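\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Focusing in the $p$-Gauss curvature flow]
{Classification of self-similar focusing in\\ the $p$-Gauss curvature flow with flat side}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the self-similar ways in which a flat side can shrink to an interior point
under the $p$-Gauss curvature flow. For every $n\ge2$ and $p>\frac1n$, and with no symmetry
assumption, there is exactly one self-similar focusing solution up to linear changes of
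variables. Its flat sides are ellipsoids, and its anomalous exponent depends only on $n$ and $p$.
Consequently, whenever the rescalings of a flow at a disappearing flat side have a
non-degenerate limit, the limit is this solution and the rates are universal.
\end{abstract}

\baselineskip15.2pt
\parskip4pt

\section{Introduction}\label{s1}

Let $\M_0$ be the boundary of a convex body in $\R^{n+1}$, $n\ge2$, and let $\M_t$ evolve by
\begin{equation}\label{flow}
\partial_tX=-K^p\gamma ,
\end{equation}
where $K$ is the Gauss curvature and $\gamma$ is the outer unit normal. We take $p>\frac1n$.
This is the range in which a flat side of $\M_0$ survives for a positive time \cite{H,A}.

The period during which the flat side exists is by now well understood under non-degeneracy
conditions on $\M_0$. Its boundary is smooth for a short time by \cite{DH}. It remains smooth
as long as the flat side exists by \cite{DL2,KLR} for surfaces with $\frac12<p\le1$, and by
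Huang, Wang and Zhou \cite{HWZ1} in general. The optimal regularity of $\M_t$ up to this
boundary was found in \cite{HWZ2}. The estimates in these works hold on compact time intervals
before the \emph{focusing time} $T$, at which the flat side disappears.

This paper concerns the singularity at time $T$. To our knowledge it has been studied only under
rotational symmetry. For surfaces of revolution and $p=1$, Daskalopoulos and Lee \cite{DL1}
showed that $\M_T$ is $C^{2,\beta}$ for $\beta<\frac12$, and no better than $C^{2,4/5}$. The
analogous hole-filling problem for the porous medium equation shows that symmetry is a real
issue. There the radial self-similar solution of Aronson and Graveleau \cite{AG} governs radial
focusing \cite{AA1}, but Angenent and Aronson \cite{AA2} proved that non-radial self-similar
solutions branch off from it in a sequence of bifurcations. We show that the flow \eqref{flow}
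has no such solutions, for any $n$ and $p$.

Suppose that $\M_t$ lies above the plane $\{y_{n+1}=0\}$ and that the flat side lies in this
plane. The lower part of $\M_t$ is the graph of a convex function $v\ge0$ with
$v_t=(\det D^2v)^p(1+|Dv|^2)^{-\frac{(n+2)p-1}2}$. After a blow-up in which the slopes tend to
zero, the last factor drops out and we are left with
\begin{equation}\label{model}
v_t=(\det D^2v)^p .
\end{equation}
By a \emph{focusing solution} we mean a function
\begin{equation}\label{ss}
v(y,t)=(-t)^aW\big(y/(-t)^b\big),\qquad y\in\R^n,\ \ t<0,\ \ a>b>0,
\end{equation}
with the following properties.
\begin{itemize}
\item[(F1)] $W\in C^1(\R^n)$ is convex and nonnegative, and $F=\{W=0\}$ is a compact
neighbourhood of the origin.
\item[(F2)] In $\{v>0\}$ the function $v$ is smooth, $D^2v>0$, and \eqref{model} holds.
\item[(F3)] $\lim_{t\to0^-}v(y,t)<\infty$ for every $y\in\R^n$.
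\end{itemize}
Condition (F3) says that the flat side disappears but the hypersurface does not. Put
\[
q=\frac1p,\qquad \sigma=n-q,\qquad \kappa=\frac ab .
\]
Then (F2) gives
\begin{equation}\label{profile}
(\det D^2W)^p=b\,y\cdot DW-aW\ \ \text{in }\R^n\setminus F,\qquad
b\big(2np-(np-1)\kappa\big)=1 .
\end{equation}
Thus scaling leaves the exponent $\kappa$ free. Our main result determines both $\kappa$ and $W$.

\begin{theorem}\label{thmA}
Let $n\ge2$ and $p>\frac1n$. There is a radial focusing solution $v_*$, with exponents
$a_*,b_*$ and $\kappa_*=a_*/b_*$, such that every focusing solution has the form
\[
v(y,t)=|\det A|^{-2/\sigma}\,v_*(Ay,t),\qquad A\in GL(n,\R).
\]
In particular, the flat sides of $v$ are ellipsoids centered at the origin, and
$v(y,0^-)=c\,|Ay|^{\kappa_*}$ with $c>0$. Moreover,
\begin{equation}\label{bounds}
\max\Big\{2,\ 1+\frac1\sigma\Big\}<\kappa_*<\frac{2n}{n+1}\Big(1+\frac1\sigma\Big),
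\qquad \frac12<b_*<\frac{n+1}{2n}.
\end{equation}
\end{theorem}

Theorem \ref{thmA} is the counterpart, for the disappearance of a flat side, of the theorem of
Brendle, Choi and Daskalopoulos \cite{BCD} on closed shrinkers, which concerns the disappearance
of the whole hypersurface. For the classical flow in $\R^3$ it gives $2<\kappa_*<\frac83$.

We next return to \eqref{flow}. For an arbitrary convex body, let $\M_t$ be the generalized
solution of Andrews \cite{A}. Let $T>0$ be smaller than its extinction time, and let
$v(\cdot,t)\ge0$ describe the lower part of $\M_t$, with $v=+\infty$ outside the projection of
$\M_t$. The following result assumes no regularity of $\M_0$ and no rates.

\begin{theorem}\label{thmB}
Let $\lambda(\tau),\mu(\tau)$ be positive continuous functions. Suppose that, as $\tau\to0^+$,
\[
v_\tau(y,t)=\mu(\tau)^{-1}\,v\big(\lambda(\tau)y,\ T+\tau t\big)
\]
converges locally uniformly in $\R^n\times(-\infty,0]$ to a finite function $\bar v$ such that
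\begin{itemize}
\item[(B1)] $\{\bar v(\cdot,-1)=0\}$ is a compact neighbourhood of the origin;
\item[(B2)] $\bar v(y,0)>0$ for $y\ne0$, and $\bar v(y,0)=o(|y|)$ as $y\to0$.
\end{itemize}
Then $\bar v(y,t)=c\,v_*(Ay,t)$ for some $c>0$ and $A\in GL(n,\R)$, and
\[
\lambda(\tau)=\tau^{b_*+o(1)},\qquad \mu(\tau)=\tau^{a_*+o(1)}\qquad\text{as }\tau\to0^+ .
\]
\end{theorem}

\begin{remark}
{\rm The convergence in Theorem \ref{thmB} is a hypothesis, and we do not prove that it always
holds. We know of no monotonicity formula that forces blow-ups at a focusing point to be
self-similar. Solutions whose flat sides contract with different exponents in different
directions are also not covered by \eqref{ss}. Proposition \ref{prop} below identifies
self-similar limits taken along sequences, with arbitrary linear normalizations.}
\end{remark}

The closest symmetry theorems that we know are those of Mooney and Sen \cite{MS} and of Jin,
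Mooney, Sen, Tu and Xiong \cite{JMSTX}, which classify the entire solutions of $\det D^2W=W^q$
with bounded zero set. Formally this is the case $b=0$, $a<0$ of the first equation in
\eqref{profile}. Their monotonicity formula uses that the right-hand side is constant on the level
sets of $W$. In \eqref{profile} this is not known in advance, and neither is the exponent.

Our proof takes a different route. As in \cite{HWZ1}, we pass to the Legendre transform $u$
of $W$. We then map each point $x$ to the pair
\[
(S,V)=\big(x\cdot Du,\ x\cdot Du-u\big),
\]
which is invariant under linear changes of variables. A radial solution is mapped to a curve,
and a general solution to a planar region. The main observation is that this region obeys the
maximum principle \emph{from both sides} with respect to the curves of radial solutions
(Lemma \ref{key}). Sliding suitable curves against it forces $\kappa=\kappa_*$ and collapses the
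region to a curve. No regularity of $\partial F$ and no asymptotic expansion is needed.
Comparing first order quantities with a one-dimensional profile is in the spirit of Modica's
estimate \cite{M}. The construction of $v_*$ is a shooting argument of the type introduced in
\cite{AG}. The last step of the proof is Brickell's argument \cite{B} for Deicke's theorem.

Section \ref{s2} treats the radial equation and constructs $v_*$. Theorem \ref{thmA} is proved
in Section \ref{s3} and Theorem \ref{thmB} in Section \ref{s4}.

\vspace{2mm}
\noindent{\bf Notation.} We write $(u^{ij})$ for the inverse of $D^2u$ and sum over repeated
indices. We fix the constant $\theta_0=\frac{\sigma}{2n}\in(0,\frac12)$. In Section \ref{s2} a
prime denotes $d/d\ell$.

\section{The radial equation}\label{s2}

For $\kappa\ge2$ consider the planar system
\begin{equation}\label{ode}
\vt'=w-\vt,\qquad
w'=w(1-w)\Big(\sigma-2nw+\frac{q\kappa\,(w-\vt)}{1-\kappa\vt}\Big).
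\end{equation}
It is the radial form of \eqref{profile}, as Lemma \ref{radial} will show. The vector field is
smooth in $\{\vt<1/\kappa\}$, and the line $w=1$ is invariant. By an \emph{arc} we mean a maximal
piece of an orbit in the region
\[
\{0<\vt<1/\kappa,\ \ \vt<w<1\}.
\]
On an arc $\vt$ increases. Hence the arc is a graph $w=w(\vt)$ over an interval $(\vt_-,\vt_+)$,
and $\ell=L(\vt)$ for an increasing function $L$, which is defined up to a constant. With
$z=\log\frac w{1-w}$, the system gives
\begin{equation}\label{H}
\big(z+2n\vt+q\log(1-\kappa\vt)\big)'=2n(\theta_0-\vt).
\end{equation}

\begin{lemma}\label{arcs}
The arcs of \eqref{ode} have the following properties.
\begin{itemize}
\item[(1)] Suppose $\vt_+<1/\kappa$. Then either $\vt_+>\theta_0$ and the orbit crosses the
diagonal $w=\vt$ transversally at a finite $\ell$, or $\vt_+=\theta_0$ and the orbit converges to
the equilibrium $(\theta_0,\theta_0)$. If $\vt_->0$, the same alternative holds at the left end,
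with $\vt_-<\theta_0$ in the first case.
\item[(2)] Exactly one arc, denoted by $w_\kappa$, tends to $(0,0)$. Along it $\ell\to-\infty$
and $w=O(e^{\sigma\ell})$. On every other arc with $\vt_-=0$, the function $L$ is bounded near $0$.
\item[(3)] If $\kappa<1/\theta_0$, at most one arc tends to $(1/\kappa,1/\kappa)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) On the diagonal, $(w-\vt)'=2n\vt(1-\vt)(\theta_0-\vt)$. If the orbit leaves the region at a
finite $\ell$, it does so through the diagonal at a point which is not an equilibrium, and the
first case follows. Otherwise its $\omega$-limit set is an invariant subset of the line
$\vt=\vt_+$. It is therefore the point $(\vt_+,\vt_+)$, which must be an equilibrium. The left end
is treated in the same way.

(2) The origin is a saddle with eigenvalues $-1$ and $\sigma$, and its unstable direction is
$w=(1+\sigma)\vt$. So $w_\kappa$ is given by a branch of the unstable manifold. If $\vt_-=0$ and
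$L\to-\infty$ on some arc, then its $\alpha$-limit set is an invariant subset of $\{\vt=0\}$. This
set is the origin, so the arc is $w_\kappa$.

(3) For two arcs $w_1>w_2$, identity \eqref{H} gives
\[
\frac{d}{d\vt}(z_1-z_2)=2n(\theta_0-\vt)\Big(\frac1{w_1-\vt}-\frac1{w_2-\vt}\Big)>0
\qquad\text{for }\vt>\theta_0 .
\]
Hence $z_1-z_2$ cannot tend to $0$ as $\vt\to1/\kappa$.
\end{proof}

\begin{lemma}\label{shoot}
There is $\kappa_*\in(2,1/\theta_0)$ such that the arc $w_*=w_{\kappa_*}$ tends to
$(1/\kappa_*,1/\kappa_*)$. At this end $\ell\to+\infty$, and $1-\kappa_*\vt$ decays exponentially
in $\ell$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of $\kappa\in[2,1/\theta_0]$ for which $w_\kappa$ has
$\vt_+<1/\kappa$. Let $\mathcal B$ be the set of those for which $w_\kappa>1/\kappa$ somewhere.
On the line $w=1/\kappa$ we have $w'=nw(1-w)(1-2/\kappa)\ge0$. So an arc above this line stays
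above it and cannot end on the diagonal. Thus $\mathcal A\cap\mathcal B=\emptyset$.

The unstable manifold depends continuously on $\kappa$, so $\mathcal B$ is relatively open. The
set $\mathcal A$ is relatively open too. This is clear in the transversal case of
Lemma \ref{arcs}(1). In the other case, the linearization at $(\theta_0,\theta_0)$ has determinant
$2n\theta_0(1-\theta_0)>0$. The orbit converges to this point without crossing the diagonal, so
the eigenvalues are real, and hence both negative. For nearby $\kappa$ the orbit is then still
trapped by the sink and stays in a compact subset of $\{\vt<1/\kappa\}$.

For $\kappa=2$ the line $w\equiv\frac12$ is an arc which tends to $(\frac12,\frac12)$, and $w_2$
lies below it. If $w_2$ had $\vt_+=\frac12$, it would tend to the same point, contrary to
Lemma \ref{arcs}(3). So $2\in\mathcal A$. For $\kappa=1/\theta_0$, Lemma \ref{arcs}(1) gives
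$\vt_+=1/\kappa$. The right-hand side of \eqref{H} is now positive, so $z\to+\infty$ and
$1/\theta_0\in\mathcal B$.

By connectedness some $\kappa_*$ lies in neither set. Then $\vt<w_*\le1/\kappa_*$ on
$(0,1/\kappa_*)$, so $w_*$ has the required limit. At this end $z$ is bounded,
$\log(1-\kappa_*\vt)\to-\infty$, and the right-hand side of \eqref{H} tends to a negative constant.
The last assertion follows.
\end{proof}

Fix such a $\kappa_*$. Its uniqueness will follow from Theorem \ref{thmA}. For small $|\eps|$,
consider the arc of \eqref{ode} with $\kappa=\kappa_*$ which passes through
$(\theta_0,w_*(\theta_0)+\eps)$. Let $L_\eps$ be its function $L$, normalized by
$L_\eps(\theta_0)=0$. By continuous dependence, the intervals of these arcs exhaust
$(0,1/\kappa_*)$ as $\eps\to0$, and $L_\eps\to L_0$ locally uniformly.

\begin{lemma}\label{near}
If $\eps>0$, then $L_\eps$ is defined on $(0,1/\kappa_*)$ and is bounded near $0$. If $\eps<0$,
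then
\[
0<\vt_-<\theta_0<\vt_+<1/\kappa_*,
\]
and the orbit meets the diagonal at a finite $\ell$ at both ends. In particular $L_\eps$ extends
continuously to $[\vt_-,\vt_+]$.
\end{lemma}

\begin{proof}
For $\eps>0$ the arc stays above $w_*$, so it cannot end on the diagonal at an interior point of
$(0,1/\kappa_*)$. Now apply Lemma \ref{arcs}(1),(2). For $\eps<0$ the arc lies between the diagonal
and $w_*$. If it reached $\vt=0$ or $\vt=1/\kappa_*$, it would have the same limit there as $w_*$,
contrary to Lemma \ref{arcs}(2),(3). It crosses $\vt=\theta_0$, so both ends are of the first kind
in Lemma \ref{arcs}(1).
\end{proof}

\begin{lemma}\label{radial}
There is a radial focusing solution $v_*$ with $a_*/b_*=\kappa_*$, and \eqref{bounds} holds.
\end{lemma}

\begin{proof}
Write $\kappa=\kappa_*$, and parametrize $w_*$ by $\ell=L_0(\vt)\in\R$.

{\bf Step 1: Construction.} Since $\kappa<1/\theta_0=\frac{2np}{np-1}$, the second relation in
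\eqref{profile} defines $b_*>0$. Put $a_*=\kappa b_*$. For a constant $R_0>0$ let
\[
S=e^\ell,\qquad V=\vt S,\qquad R=R_0\exp\int_{-\infty}^\ell w,\qquad r=S/R .
\]
Then $V'=wS$, $R'=wR$ and $r'=(1-w)r$. So $R$ increases from $R_0$ to $\infty$, $r$ increases from
$0$ to $\infty$, and $dV/dR=r$. Define $W_*(y)=0$ for $|y|\le R_0$, and $W_*(y)=V$ for $|y|=R>R_0$.
This function is convex and $C^1$. For $|y|>R_0$ it is smooth, with
\[
D^2W_*>0,\qquad y\cdot DW_*=S,\qquad \det D^2W_*=e^{-z}(r/R)^n .
\]
By \eqref{ode},
\[
(\log\det D^2W_*)'=n(1-2w)-z'=q\,\frac{1-\kappa w}{1-\kappa\vt}=q\big(\log(S-\kappa V)\big)' .
\]
Thus $\det D^2W_*=C(S-\kappa V)^q$, where $C$ is proportional to $R_0^{-2n}$. Choosing $R_0$ so
that $C=b_*^q$, we obtain \eqref{profile}. Finally,
\[
\big(\log(V/R^\kappa)\big)'=\frac w\vt\,(1-\kappa\vt)
\]
is integrable at $+\infty$ by Lemma \ref{shoot}. Hence $W_*(y)/|y|^\kappa$ has a finite positive
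limit at infinity, which gives (F3).

{\bf Step 2: Bounds.} We already know that $\kappa>2$. Put
\[
\nu=\frac{\kappa\sigma}{1+\sigma},\qquad P=1-\frac\vt w\in(0,1),\qquad
Y=\frac{\sigma}{1+\sigma}(1-\kappa\vt)-P .
\]
Using $\vt'=wP$, we find from \eqref{ode} that
\[
-P'=\vt'+(1-w)\Big((1+\sigma)P-\sigma+2n\vt-\frac{q\kappa\vt P}{1-\kappa\vt}\Big).
\]
Since $1+\sigma+q=n+1$, this can be written as
\[
Y'-hY=(1-\nu)\vt'+\big(2n-(n+1)\nu\big)(1-w)\vt,\qquad
h=(1-w)\Big(\frac{q\kappa\vt}{1-\kappa\vt}-1-\sigma\Big).
\]
Here $Y$ is bounded, $h\to-1-\sigma$ as $\ell\to-\infty$, and $h\to+\infty$ as $\ell\to+\infty$.
So $Y\exp(-\int_0^\ell h)$ tends to $0$ at both ends and cannot be strictly monotone. But $Y'-hY$
is everywhere positive if $\nu\le1$, and everywhere negative if $\nu\ge\frac{2n}{n+1}$. Therefore
$1<\nu<\frac{2n}{n+1}$. This proves the bounds for $\kappa_*$, and those for $b_*$ follow from
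\eqref{profile}.
\end{proof}

For later use, note that the Legendre transform of $W_*$ is $U_*(|x|)$, where $U_*(r)=S-V$ and
$r\,dU_*/dr=S$. The function $U_*$ is an increasing diffeomorphism of $(0,\infty)$.

\section{The symmetry of the profile}\label{s3}

Throughout this section $v$ is an arbitrary focusing solution, with profile $W$ and
$\kappa=a/b>1$.

\subsection{\bf Derivation of the equations}
By \eqref{profile}, the functions $W_R(y)=R^{-\kappa}W(Ry)$ are nondecreasing in $R$. By (F3) they
converge as $R\to\infty$ to a finite convex function $W_\infty$, and the convergence is locally
uniform by convexity. The limit is homogeneous of degree $\kappa$ and positive away from the
origin. In particular $W$ is superlinear.

Let $u$ be the Legendre transform of $W$. For $x\ne0$ the set $\{DW=x\}$ is nonempty, convex and
disjoint from $F$. By (F2) it is a single point. So $DW$ is a diffeomorphism from
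$\R^n\setminus F$ onto $\R^n\setminus\{0\}$, with inverse $y=Du(x)$. On $\R^n\setminus\{0\}$ define
\[
S=x\cdot Du,\qquad V=S-u=W(Du),\qquad \theta=V/S,\qquad \ell=\log S .
\]
If $B_\rho(0)\subset F$, then $S>u\ge\rho|x|$. Equation \eqref{profile} becomes
\begin{equation}\label{dual}
\det D^2u=\big(b(S-\kappa V)\big)^{-q},\qquad 0<\theta<1/\kappa .
\end{equation}
Since $x\cdot DS=S+x_ix_ju_{ij}>0$, the gradient $D\ell$ never vanishes.

\begin{lemma}\label{ends}
We have $(\theta,\ell)\to(0,-\infty)$ as $x\to0$, and $(\theta,\ell)\to(1/\kappa,+\infty)$ as
$|x|\to\infty$.
\end{lemma}

\begin{proof}
As $x\to0$ the point $y=Du(x)$ stays bounded, and $DW=0$ at each of its limit points. Hence
$\operatorname{dist}(y,F)\to0$ and $S\to0$. By convexity $V\le|x|\operatorname{dist}(y,F)$, so
$\theta\le\rho^{-1}\operatorname{dist}(y,F)\to0$.

As $|x|\to\infty$ we have $S\to\infty$ and $R=|y|\to\infty$. For $|e|=1$ and $0<h<1$,
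\[
\frac{W_R(e)-W_R((1-h)e)}h\le e\cdot DW_R(e)\le\frac{W_R((1+h)e)-W_R(e)}h .
\]
Letting $R\to\infty$ and then $h\to0$, we see that $e\cdot DW_R(e)\to\kappa W_\infty(e)$ uniformly
in $e$. With $e=y/R$ we obtain $\theta=W_R(e)/\big(e\cdot DW_R(e)\big)\to1/\kappa$.
\end{proof}

The next identity is the heart of the proof. Up to lower order terms, its right-hand side involves
only the curve $V=G(S)$, and not the second derivatives of $u$.

\begin{lemma}\label{key}
Let $x_0\ne0$. Let $G$ be smooth near $S(x_0)$, with $G(S(x_0))=V(x_0)$ and $0<G'<1$. Put
\[
\Lambda=V-G(S),\qquad w=G'(S),\qquad \vt=G(S)/S .
\]
Then, near $x_0$,
\begin{equation}\label{identity}
u^{ij}\Lambda_{ij}=\sigma-2nw+\frac{q\kappa\,(w-\vt)}{1-\kappa\vt}-\frac{S\,G''(S)}{w(1-w)}
+O\big(|\Lambda|+|D\Lambda|\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $V_i=x_ku_{ki}$ and $V_{ij}=u_{ij}+x_ku_{kij}$. Hence, by \eqref{dual},
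\begin{equation}\label{three}
u^{ij}u_iV_j=x\cdot Du=S,\qquad
u^{ij}V_{ij}=n-q\,\frac{x\cdot D(S-\kappa V)}{S-\kappa V}.
\end{equation}
Write $\equiv$ for equality up to $O(|\Lambda|+|D\Lambda|)$. Then $V\equiv\vt S$ and
$DV\equiv w\,DS$. Since $u=S-V$, also $Du\equiv(1-w)DS$. The first part of \eqref{three} now gives
\[
x\cdot DS\equiv\frac S{1-w},\qquad u^{ij}S_iS_j\equiv\frac S{w(1-w)} ,
\]
and the second part gives
\[
(1-w)\,u^{ij}V_{ij}\equiv n(1-w)-q\,\frac{1-\kappa w}{1-\kappa\vt}
=\sigma-nw+\frac{q\kappa\,(w-\vt)}{1-\kappa\vt}.
\]
Inserting these into $\Lambda_{ij}=(1-w)V_{ij}-wu_{ij}-G''S_iS_j$, we obtain \eqref{identity}.
\end{proof}

\subsection{\bf Comparison with radial curves}
Let $I_\eps=(0,1/\kappa_*)$ for $\eps\ge0$, and let $I_\eps=[\vt_-,\vt_+]$ be the interval in
Lemma \ref{near} for $\eps<0$. On the set $\{x\ne0:\theta(x)\in I_\eps\}$ define
\[
\Phi_\eps(x)=\ell(x)-L_\eps(\theta(x)).
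\]
Local extrema of $\Phi_\eps$ are understood relative to this set.

\begin{lemma}\label{touch}
{\rm (1)} Suppose that $\Phi_\eps$ has a local maximum (resp.\ minimum) at $x_0$, and that
$\theta(x_0)$ is an interior point of $I_\eps$. Then $\kappa\ge\kappa_*$ (resp.\
$\kappa\le\kappa_*$). If $\kappa=\kappa_*$, then $\Phi_\eps$ is constant near $x_0$.

{\rm (2)} If $\eps<0$, then $\Phi_\eps$ has no local maximum on $\{\theta=\vt_+\}$ and no local
minimum on $\{\theta=\vt_-\}$.
\end{lemma}

\begin{proof}
We treat maxima. For minima all inequalities are reversed. Let $x_0$ be a local maximum point, and
put $m=\Phi_\eps(x_0)$ and $\ell_0=\ell(x_0)$. Let $(\vt(\ell),w(\ell))$ be the solution of
\eqref{ode}, with parameter $\kappa_*$, which runs along the arc with $\ell=L_\eps(\vt)+m$. Thus
$\vt(\ell_0)=\theta(x_0)$.

(1) Take $G(S)=S\,\vt(\log S)$, so that $G'=w$ and $SG''=dw/d\ell$. The inequality
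$\Phi_\eps\le m$ means that $\Lambda=S(\theta-\vt(\ell))\ge0$ near $x_0$, with equality at $x_0$.
By \eqref{identity} and \eqref{ode},
\[
u^{ij}\Lambda_{ij}=\frac{q\,(w-\vt)\,(\kappa-\kappa_*)}{(1-\kappa\vt)(1-\kappa_*\vt)}
+O\big(|\Lambda|+|D\Lambda|\big).
\]
At $x_0$ the left-hand side is nonnegative, the error term vanishes, and $w>\vt$. So
$\kappa\ge\kappa_*$. If $\kappa=\kappa_*$, the strong maximum principle shows that $\Lambda$
vanishes near $x_0$.

(2) Suppose that $\theta(x_0)=\vt_+$. The orbit meets the diagonal at $\ell_0$, so $d\vt/d\ell=0$
there. If $x$ is near $x_0$ and $\theta(x)\le\vt_+$, then
$\ell(x)\le L_\eps(\theta(x))+m\le\ell_0$, and therefore
\[
\theta(x)\ge\vt(\ell(x))\ge\vt_+-C(\ell(x)-\ell_0)^2 .
\]
It follows that $\theta\ge\vt_+-C|x-x_0|^2$ near $x_0$, whence $D\theta(x_0)=0$. It also follows
that $\theta>\vt_+$ at all nearby points with $\ell>\ell_0$. Since $D\ell(x_0)\ne0$, the quadratic
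form $D^2\theta(x_0)$ is nonnegative on an open half-space, and so it is nonnegative.

Now use Lemma \ref{key} with $G(S)=\vt_+S$. The function $\Lambda=S(\theta-\vt_+)$ satisfies
$\Lambda=0$, $D\Lambda=0$ and $D^2\Lambda\ge0$ at $x_0$. But \eqref{identity} gives
$u^{ij}\Lambda_{ij}=2n(\theta_0-\vt_+)<0$ there, a contradiction. In the case of a minimum one uses
$\vt_-<\theta_0$ instead.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
In view of Lemma \ref{radial}, it remains to identify $v$.

{\bf Step 1: $\kappa\le\kappa_*$.}
Suppose that $\kappa>\kappa_*$. Choose $\eps<0$ so close to $0$ that $\vt_-<1/\kappa<\vt_+$. Then
$\Phi_\eps$ is defined and continuous on $\{\theta\ge\vt_-\}$. By Lemma \ref{ends}, this set is a
nonempty closed subset of $\R^n$ not containing the origin. Since $L_\eps$ is bounded,
$\Phi_\eps\to+\infty$ as $|x|\to\infty$. So $\Phi_\eps$ attains its minimum, which contradicts
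Lemma \ref{touch}.

{\bf Step 2: $\kappa=\kappa_*$.}
For $0<s<1/\kappa_*$ the set $\{\theta=s\}$ is nonempty and compact, by Step 1 and
Lemma \ref{ends}. Define
\[
M(s)=\max_{\{\theta=s\}}\ell .
\]
Fix $\eps>0$. The set $\{\theta\le s\}$ is bounded, and $\Phi_\eps\to-\infty$ as $x\to0$, because
$L_\eps$ is bounded near $0$. Hence the maximum points of $\Phi_\eps$ on $\{\theta\le s\}$ form a
nonempty compact set. If this set did not meet $\{\theta=s\}$, it would be open in $\R^n$ by
Lemma \ref{touch}(1) and Step 1, which is impossible. Thus $M-L_\eps$ is nondecreasing. Letting
$\eps\to0$, we conclude that
\begin{equation}\label{mono}
M-L_0\ \text{ is nondecreasing on }(0,1/\kappa_*).
\end{equation}
If $\kappa<\kappa_*$, then $\{\theta\le1/\kappa_*\}$ is bounded, so $M$ is bounded above. But
$L_0(s)\to+\infty$ as $s\to1/\kappa_*$, contrary to \eqref{mono}. Therefore $\kappa=\kappa_*$, and
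$(a,b)=(a_*,b_*)$ by \eqref{profile}.

{\bf Step 3: $\Phi_0$ is constant.}
Let $0<s<\tilde s<1/\kappa_*$, and take $\eps<0$ with $\vt_-<s<\tilde s<\vt_+$. Consider the maximum
points of $\Phi_\eps$ on the compact set $\{s\le\theta\le\vt_+\}$. None of them lies on
$\{\theta=\vt_+\}$, by Lemma \ref{touch}(2). As in Step 2, one of them must then lie on
$\{\theta=s\}$. Hence
\[
M(\tilde s)-L_\eps(\tilde s)\le M(s)-L_\eps(s).
\]
Letting $\eps\to0$ and using \eqref{mono}, we find that $M-L_0$ equals a constant $m$. So $\Phi_0$
attains its global maximum $m$ in $\R^n\setminus\{0\}$. This set is connected since $n\ge2$, and
Lemma \ref{touch}(1) gives $\Phi_0\equiv m$.

{\bf Step 4: The level sets are ellipsoids.}
By Step 3, the pair $(e^{-m}S,e^{-m}V)$ always lies on the curve traced by $(S,V)$ in
Lemma \ref{radial}. Define a smooth positive function $N$ on $\R^n\setminus\{0\}$ by
$u=e^mU_*(N)$. Along that curve $S-V=U_*(r)$ is strictly increasing, so the point in question is
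the one with $r=N(x)$. Consequently $x\cdot Du=e^mNU_*'(N)$, that is, $x\cdot DN=N$. Thus $N$ is
homogeneous of degree one.

Let $\Psi=N^2/2$. We have
\[
D^2u=e^m\big(U_*''\,DN\otimes DN+U_*'\,D^2N\big),\qquad D^2\Psi=DN\otimes DN+N\,D^2N .
\]
Since $(D^2N)x=0$, both forms are block diagonal for the splitting $\R^n=\R x\oplus\ker DN$. It
follows that $D^2\Psi>0$ and
\[
\det D^2u=e^{nm}\,U_*''(N)\Big(\frac{U_*'(N)}N\Big)^{n-1}\det D^2\Psi .
\]
Comparing \eqref{dual} for $u$ with the same equation for $U_*(|x|)$, we obtain
$\det D^2\Psi=e^{-(n+q)m}$.

Differentiating this equation twice in a direction $e$ gives $\Psi^{ij}(\Psi_{ee})_{ij}\ge0$. The
function $\Psi_{ee}$ is homogeneous of degree zero, so it attains its maximum in
$\R^n\setminus\{0\}$. By the strong maximum principle it is constant. Hence $N(x)=|Bx|$ for a matrix
$B$ with $(\det B)^2=e^{-(n+q)m}$. Taking Legendre transforms, we get $W(y)=e^mW_*(Ay)$ with
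$A=e^{-m}B^{-T}$. Finally $|\det A|=e^{-\sigma m/2}$, which is the stated normalization.
\end{proof}

\section{Blow-up limits of the flow}\label{s4}

In this section $v$, $\M_t$ and $T$ are as in the paragraph before Theorem \ref{thmB}. In
particular $v$ is convex in $y$ and nondecreasing in $t$. We use three known results.

First, the support function of $\M_t$ is the uniform limit, on $[0,T]$, of the support functions of
smooth strictly convex solutions of \eqref{flow}; see \cite{A}. Second, for a smooth strictly
convex solution, the quantity $t^{\frac{np}{np+1}}K^p$ at a fixed normal direction is nondecreasing
in $t$. This is Chow's Harnack inequality \cite{C}. Third, let $U$ be an Alexandrov solution in a
convex domain with $\det D^2U$ between positive constants. By Caffarelli's theorems
\cite{C1,C2,C3}, a contact set of $U$ with a supporting plane is either a point or has no extreme
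point in the domain. If $U$ is strictly convex, it is locally $C^{1,\alpha}$, and it is locally
$C^{2,\alpha}$ when the right-hand side is $C^\alpha$.

\begin{proposition}\label{prop}
Let $\tau_k\to0^+$, $\mu_k>0$ and $A_k\in GL(n,\R)$, with $\mu_kA_k^{-1}\to0$. Suppose that
\[
v_k(y,t)=\mu_k^{-1}v(A_ky,\ T+\tau_kt)
\]
converges locally uniformly in $\R^n\times(-\infty,0]$ to a finite function $\bar v$. Suppose also
that $\bar v$ has the form \eqref{ss} for $t<0$, where $\{W=0\}$ is a compact neighbourhood of the
origin. Then $\bar v(y,t)=c\,v_*(Ay,t)$ for some $c>0$ and $A\in GL(n,\R)$.
\end{proposition}

\begin{proof}
Since $\bar v$ is nondecreasing in $t$, the ratio $W(y)/|y|^{a/b}$ is nondecreasing along rays, so
$W$ is superlinear. Therefore the Legendre transforms $u_k(\cdot,t)$ of $v_k(\cdot,t)$ converge,
locally uniformly in $\R^n\times(-\infty,0)$, to
\[
\bar u(x,t)=(-t)^aU\big(x/(-t)^{a-b}\big),
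\]
where $U$ is the Legendre transform of $W$.

The Legendre transform of $v(\cdot,t)$ at $x$ is the support function of $\M_t$ at $(x,-1)$. For
each $k$ we replace $\M_t$ by a smooth strictly convex solution, chosen so close that the
convergence $u_k\to\bar u$ is preserved. Then $\varphi_k=-\partial_tu_k$ satisfies
\begin{equation}\label{uk}
\varphi_k\,(\det D^2u_k)^p=c_k\big(1+|\mu_kA_k^{-T}x|^2\big)^{-\frac{(n+2)p-1}2},\qquad
c_k=\tau_k\mu_k^{np-1}|\det A_k|^{-2p}.
\end{equation}
The factor multiplying $c_k$ tends to $1$ locally uniformly.

Fix $t<0$. By Chow's inequality, $(T+\tau_kt)^{\frac{np}{np+1}}\varphi_k(x,t)$ is nondecreasing in
$t$. Hence, for $h>0$ and $0<\tilde h<-t$, locally uniformly in $x$ as $k\to\infty$,
\begin{equation}\label{squeeze}
\frac{\bar u(x,t-h)-\bar u(x,t)}h-o(1)\le\varphi_k(x,t)\le
\frac{\bar u(x,t)-\bar u(x,t+\tilde h)}{\tilde h}+o(1).
\end{equation}
If $B_\rho(0)\subset\{W=0\}$, then $\bar u(x,t-h)\ge(h-t)^b\rho|x|$. Taking $h$ large, we see that
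on each compact subset of $\R^n\setminus\{0\}$ the functions $\varphi_k(\cdot,t)$ lie between
positive constants for large $k$. Taking $h$ and $\tilde h$ small, we see that they converge to
$-\bar u_t(\cdot,t)$ at every point where $\bar u(\cdot,t)$ is differentiable, hence almost
everywhere.

The Monge--Amp\`ere measures of $u_k(\cdot,t)$ converge weakly to that of $\bar u(\cdot,t)$. This
measure is locally finite, so $c_k$ is bounded by \eqref{uk}. Its total mass is infinite, because
$\bar u(\cdot,t)$ is superlinear. So it is not supported at the origin, and no subsequence of $c_k$
tends to $0$. Passing to a subsequence, we may assume $c_k\to\bar c\in(0,\infty)$. By dominated
convergence, for every $t<0$,
\[
\det D^2\bar u=\big(\bar c/(-\bar u_t)\big)^q\quad\text{in }\R^n\setminus\{0\}
\]
in the Alexandrov sense, and the right-hand side is locally between positive constants.

The contact sets of $U$ are compact, since $U$ is superlinear. A contact set with more than one
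point would therefore have an extreme point other than the origin, which Caffarelli's theorem
excludes. So $U$ is strictly convex, and it is locally $C^{1,\alpha}$ in $\R^n\setminus\{0\}$. Then
\[
-\bar u_t(\cdot,-1)=aU-(a-b)\,x\cdot DU
\]
is locally H\"older continuous there. Hence $U$ is locally $C^{2,\alpha}$ with $D^2U>0$, and it is
smooth in $\R^n\setminus\{0\}$ by Schauder theory.

By duality $W\in C^1(\R^n)$. In $\{\bar v>0\}$ the function $\bar v$ is smooth, $D^2\bar v>0$, and
$\bar v_t=\bar c\,(\det D^2\bar v)^p$. Condition (F3) holds because
$\bar v(\cdot,t)\le\bar v(\cdot,0)<\infty$. Thus $\bar c^{\,1/(np-1)}\bar v$ is a focusing solution,
and Theorem \ref{thmA} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The limit $\bar v$ is continuous, convex in $y$ and nondecreasing in $t$. Put $W=\bar v(\cdot,-1)$.
By (B1), the function $mW(y/l)$ determines the pair $(l,m)\in(0,\infty)^2$. For $s>0$ let
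\[
l_\tau(s)=\frac{\lambda(s\tau)}{\lambda(\tau)},\qquad m_\tau(s)=\frac{\mu(s\tau)}{\mu(\tau)},\qquad
d_\tau(s)=|\log l_\tau(s)|+|\log m_\tau(s)| .
\]
Then $v_\tau(y,-s)=m_\tau(s)\,v_{s\tau}(y/l_\tau(s),-1)$. Consequently, if $\tau_j\to0$,
$s_j\to s>0$ and $(l_{\tau_j}(s_j),m_{\tau_j}(s_j))\to(l,m)\in(0,\infty)^2$, then
\begin{equation}\label{types}
\bar v(y,-s)=m\,W(y/l).
\end{equation}

We claim that $d_\tau(s)\to0$ as $(\tau,s)\to(0,1)$. Note that $d_\tau$ is continuous and
$d_\tau(1)=0$. If the claim failed, there would be $\eta>0$, $\tau_j\to0$ and $s_j\to1$ with
$d_{\tau_j}(s_j)=\eta$. Then \eqref{types} would give $W(y)=mW(y/l)$ with $(l,m)\ne(1,1)$, which is
impossible.

Since $d_\tau(s_1s_2)\le d_\tau(s_1)+d_{s_1\tau}(s_2)$, the claim shows that $d_\tau(s)$ stays
bounded as $\tau\to0$ for each fixed $s$. By \eqref{types} the pair $(l_\tau(s),m_\tau(s))$ has only
one limit point, so it converges. The limit is multiplicative in $s$ and continuous at $s=1$. It
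therefore equals $(s^b,s^a)$ for some real numbers $a,b$. Thus
\[
\bar v(y,t)=(-t)^aW\big(y/(-t)^b\big)\quad\text{for }t<0 .
\]
Iterating $\lambda(\tau/2)/\lambda(\tau)\to2^{-b}$ and $\mu(\tau/2)/\mu(\tau)\to2^{-a}$, we also get
$\lambda(\tau)=\tau^{b+o(1)}$ and $\mu(\tau)=\tau^{a+o(1)}$.

If $b\le0$, then $\bar v$ vanishes on $\{W=0\}\times[-1,0)$, and by continuity also at $t=0$. This
contradicts (B2), so $b>0$. The identity $\bar v(s^by,st)=s^a\bar v(y,t)$ extends to $t=0$. Hence
$\bar v(\cdot,0)$ is homogeneous of degree $a/b$, and (B2) gives $a>b$. In particular
$\mu(\tau)/\lambda(\tau)\to0$. Proposition \ref{prop}, applied along any sequence $\tau_k\to0$ with
$\mu_k=\mu(\tau_k)$ and $A_k=\lambda(\tau_k)I$, now shows that $\bar v(y,t)=c\,v_*(Ay,t)$ and
$(a,b)=(a_*,b_*)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} B. Andrews, Motion of hypersurfaces by Gauss curvature.
{\em Pacific J. Math.} 195 (2000), 1--34.

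\bibitem{AA1} S. B. Angenent and D. G. Aronson, The focusing problem for the radially symmetric
porous medium equation. {\em Comm. Partial Differential Equations} 20 (1995), 1217--1240.

\bibitem{AA2} S. B. Angenent and D. G. Aronson, Non-axial self-similar hole filling for the porous
medium equation. {\em J. Amer. Math. Soc.} 14 (2001), 737--782.

\bibitem{AG} D. G. Aronson and J. Graveleau, A selfsimilar solution to the focusing problem for the
porous medium equation. {\em European J. Appl. Math.} 4 (1993), 65--81.

\bibitem{BCD} S. Brendle, K. Choi and P. Daskalopoulos, Asymptotic behavior of flows by powers of
the Gaussian curvature. {\em Acta Math.} 219 (2017), 1--16.

\bibitem{B} F. Brickell, A new proof of Deicke's theorem on homogeneous functions.
{\em Proc. Amer. Math. Soc.} 16 (1965), 190--191.

\bibitem{C1} L. A. Caffarelli, A localization property of viscosity solutions to the
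Monge--Amp\`ere equation and their strict convexity. {\em Ann. of Math.} 131 (1990), 129--134.

\bibitem{C2} L. A. Caffarelli, Interior $W^{2,p}$ estimates for solutions of the Monge--Amp\`ere
equation. {\em Ann. of Math.} 131 (1990), 135--150.

\bibitem{C3} L. A. Caffarelli, Some regularity properties of solutions of Monge Amp\`ere equation.
{\em Comm. Pure Appl. Math.} 44 (1991), 965--969.

\bibitem{C} B. Chow, On Harnack's inequality and entropy for the Gaussian curvature flow.
{\em Comm. Pure Appl. Math.} 44 (1991), 469--483.

\bibitem{DH} P. Daskalopoulos and R. Hamilton, The free boundary in the Gauss curvature flow with
flat sides. {\em J. Reine Angew. Math.} 510 (1999), 187--227.

\bibitem{DL1} P. Daskalopoulos and K.-A. Lee, Free-boundary regularity on the focusing problem for
the Gauss curvature flow with flat sides. {\em Math. Z.} 237 (2001), 847--874.

\bibitem{DL2} P. Daskalopoulos and K.-A. Lee, Worn stones with flat sides all time regularity of
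the interface. {\em Invent. Math.} 156 (2004), 445--493.

\bibitem{H} R. Hamilton, Worn stones with flat sides.
{\em Discourses Math. Appl.} 3 (1994), 69--78.

\bibitem{HWZ1} G. Huang, X.-J. Wang and Y. Zhou, Long time regularity of the $p$-Gauss curvature
flow with flat side. arXiv:2403.12292.

\bibitem{HWZ2} G. Huang, X.-J. Wang and Y. Zhou, Regularity of the $p$-Gauss curvature flow with
flat side. arXiv:2407.05663.

\bibitem{JMSTX} T. Jin, C. Mooney, A. Sen, X. Tu and J. Xiong, Global classification and local
asymptotics for a Monge--Amp\`ere obstacle problem. arXiv:2611.29855.

\bibitem{KLR} L. Kim, K.-A. Lee and E. Rhee, $\alpha$-Gauss curvature flows with flat sides.
{\em J. Differential Equations} 254 (2013), 1172--1192.

\bibitem{M} L. Modica, A gradient bound and a Liouville theorem for nonlinear Poisson equations.
{\em Comm. Pure Appl. Math.} 38 (1985), 679--684.

\bibitem{MS} C. Mooney and A. Sen, Regularity theory for the equation $\det(D^2u)=f(u)$ in two
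dimensions. arXiv:2611.06978.

\end{thebibliography}
\end{document}
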